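\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\rmH}{\mathrm H}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\coker}{coker}

\title[Syzygies of the Steinberg ideal]{Syzygies of the Steinberg ideal and the Bogomolov--Positselski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
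Let $\KK$ be any field containing a primitive $p$-th root of unity, and $\sqrt{-1}$ if $p=2$. We prove that the ideal of Steinberg relations in the exterior algebra of $\KK^\times/\KK^{\times p}$ is a quadratic module, and we give an explicit presentation of it. This is the first step of Positselski's Module Koszulity Conjecture~1 beyond the norm residue theorem, and it answers a question of Feuerpfeil for all such fields. As a consequence, Feuerpfeil's four-term exact sequence reduces to an isomorphism, and the Bogomolov--Positselski conjecture for $\KK$ is equivalent to the surjectivity of a single cup product. We also remove both quadraticity hypotheses from his Koszul-type criterion for oriented pro-$p$ groups. The conjectures themselves remain open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Oriented pro-$p$ groups and radical extensions}
Fix a prime $p$. Cohomology has coefficients in $\FF_p$ unless others are shown. Consider a pro-$p$ group $G$ with a continuous character $\theta\colon G\to1+p\ZZ_p$. The pair $(G,\theta)$ is called \emph{torsion-free} if $p$ is odd or $\theta(G)\subseteq1+4\ZZ_2$. Let $K_\theta$ be the closed subgroup generated by the elements $h^{-\theta(g)}ghg^{-1}$ with $g\in G$, $h\in\ker\theta$. The pair is \emph{Kummerian} if $\ker\theta/K_\theta$ is a free abelian pro-$p$ group. It has the \emph{Bogomolov--Positselski property} if in addition $K_\theta$ is a free pro-$p$ group, that is, $\rmH^2(K_\theta)=0$; see \cite{EQ,QW}.

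For a torsion-free Kummerian pair we put
\[
\Gamma=G/K_\theta,\qquad V=\rmH^1(G),\qquad \Lambda=\Lambda^\bullet(V)=\rmH^\bullet(\Gamma),\qquad B=\rmH^\bullet(G),
\]
and we let $J$ be the kernel of the inflation $\Lambda\to B$. For a graded module $M$ over a connected graded algebra $A$, the degree $j$ part of $\Tor_i^A(M,\FF_p)$ is written $\rmH_{i,j}(A,M)$. We set $M(2)_j=M_{j+2}$.

Call a field $\KK$ \emph{admissible} if it contains a primitive $p$-th root of unity, and also $\sqrt{-1}$ if $p=2$. Its maximal pro-$p$ Galois group $G$, with the cyclotomic character, is torsion-free and Kummerian. The fixed field of $K_\theta$ is the field $\LL=\sqrt[p^\infty]{\KK}$ obtained by adjoining all $p$-power roots of all elements of $\KK$ \cite{EQ}. By the norm residue theorem \cite{Voe}, $B=K^M_\bullet(\KK)/p$. Thus $V=\KK^\times/\KK^{\times p}$, and $J$ is generated by the Steinberg elements
\[
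\st x=x\wedge(1-x),\qquad x\in\KK\setminus\{0,1\}.
\]

\begin{conj*}[Bogomolov \cite{Bog}, Positselski \cite{Pos05,Pos14}]
Let $\KK$ be admissible.
\begin{enumerate}
\item The group $K_\theta$ is a free pro-$p$ group.
\item The module $J(2)$ is Koszul: $\rmH_{i,j}(\Lambda,B)=0$ for $i\ge1$ and $j\ne i+1$.
\end{enumerate}
\end{conj*}

Part (1) is the Bogomolov--Positselski conjecture, and part (2) is the Module Koszulity Conjecture~1. Positselski showed that (2) implies (1) \cite{Pos05}, and he proved (2) for local and global fields \cite{Pos14}. Feuerpfeil proved it for groups of elementary type \cite[Theorem C]{Feu}. For a general field, the norm residue theorem gives the case $i=1$ of (2).

Now let $(G,\theta)$ be torsion-free and Kummerian with $B$ quadratic. Let $d_2$ be the differential in the Hochschild--Serre spectral sequence of $K_\theta\subseteq G$, and let $N=\rmH^\bullet(\Gamma,\rmH^1(K_\theta))$. Quadrelli and Weigel proved that $K_\theta$ is free if and only if $d_2^{2,1}$ is injective \cite[Theorem 4.5]{QW}. Feuerpfeil \cite[Theorem A]{Feu} placed its kernel in an exact sequence
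\begin{equation}\label{eq:four}
0\to\rmH_{1,2}(\Lambda,N)\to\rmH_{2,4}(\Lambda,B)\to\ker d_2^{2,1}\to\rmH_{0,2}(\Lambda,N)\to0 .
\end{equation}
The group $\rmH_{2,4}(\Lambda,B)$ is nonzero for the direct product of two free pro-$p$ groups of rank two, and Question~1.2 of \cite{Feu} asks when it vanishes. Theorem~B of that paper deduces the Bogomolov--Positselski property from two further assumptions: that $J(2)$ is quadratic, and that $\rmH_{s,s+2}(\Lambda,B)=0$ for all $s$.

\subsection{Main results and structure of the paper}
Our first result is the case $i=2$ of the Module Koszulity Conjecture~1, for all fields and all primes.

\begin{mainthm}\label{A}
Let $\KK$ be admissible. The kernel of the multiplication map $J_2\otimes\Lambda\to J$ is generated, as a $\Lambda$-module, by the elements $\st x\otimes x$ with $x\in\KK\setminus\{0,1\}$. In particular, $J(2)$ is quadratic and
\[
\rmH_{2,j}(\Lambda,B)=0\qquad\text{for all }j\ne3 .
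\]
\end{mainthm}

The space $J_2$ is described by generators and relations in Proposition~\ref{prop:two}. Theorem~\ref{A} shows that the first two terms of \eqref{eq:four} vanish for Galois groups. More precisely, we have the following.

\begin{mainthm}\label{B}
Let $\KK$ be admissible, so that $N=\rmH^\bullet(\Gamma,\LL^\times/\LL^{\times p})$. Then $N\cong J(2)\oplus\ker d_2^{\bullet,1}$ as $\Lambda$-modules, and
\[
\Br(\LL)[p]^\Gamma\cong\ker d_2^{2,1}\cong\rmH_{0,2}(\Lambda,N).
\]
The Bogomolov--Positselski conjecture holds for $\KK$ if and only if the cup product
\[
\rmH^1(\Gamma,\LL^\times/\LL^{\times p})\otimes\rmH^1(\Gamma)\longrightarrow\rmH^2(\Gamma,\LL^\times/\LL^{\times p})
\]
is surjective.
\end{mainthm}

In \cite[Corollary 4.2]{Feu} this surjectivity was shown to be necessary, and to be sufficient under the hypothesis $\rmH_{2,4}(\Lambda,B)=0$.

The third result concerns abstract groups. It contains \cite[Theorem B]{Feu}, and it assumes quadraticity neither of $B$ nor of $J(2)$.

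\begin{mainthm}\label{C}
Let $(G,\theta)$ be torsion-free and Kummerian, and let $q\ge0$. Then $\rmH^q(K_\theta)$ has an exhaustive filtration $0=\mathcal F_{-1}\subseteq\mathcal F_0\subseteq\cdots$ such that $\mathcal F_s/\mathcal F_{s-1}$ is a subquotient of $\rmH_{s,s+q}(\Lambda,B)$. In particular, if $\rmH_{s,s+2}(\Lambda,B)=0$ for all $s\ge0$, then $(G,\theta)$ has the Bogomolov--Positselski property.
\end{mainthm}

These theorems give unconditional parts of the Bogomolov--Positselski conjecture and of Positselski's conjecture \cite{Pos14} that the algebra $B$ is Koszul. Let $\mathfrak m$ be the augmentation ideal of $\FF_p[[\Gamma]]$.

\begin{maincor}\label{D}
Let $\KK$ be admissible.
\begin{enumerate}
\item If $A$ is a discrete $\FF_p[[\Gamma]]$-module with $\mathfrak m^3A=0$, then the restriction $\rmH^2(G,A)\to\rmH^2(K_\theta,A)$ is zero.
\item We have $\rmH_{3,j}(B,\FF_p)=0$ for all $j\ne3$.
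\end{enumerate}
\end{maincor}

We do not prove the Bogomolov--Positselski conjecture. By Theorems~\ref{A} and~\ref{C}, it would follow from the vanishing of $\rmH_{s,s+2}(\Lambda,B)$ for $s\ge3$. Example~\ref{ex} shows that this vanishing is not a formal consequence of quadraticity.

The closest earlier work on Theorem~\ref{A} uses rational coefficients. Rudenko \cite{Rud} proved homotopy invariance for the cohomology of Goncharov's polylogarithmic complex in the degree next to Milnor $K$-theory. In characteristic zero, Bolbachan \cite{Bol} identified this cohomology with rational motivic cohomology. Those results neglect torsion, so they do not apply modulo $p$.

Section~\ref{sec:model} fixes notation. Section~\ref{sec:deform} shows that every relation among Steinberg elements deforms to zero along the affine line. It uses the semi-local simplices of Suslin and Voevodsky \cite{SV} and a theorem of Kerz \cite{Kerz}. Section~\ref{sec:rigid} shows that such deformations are constant modulo the relations in Theorem~\ref{A}. There we follow Milnor's filtration argument \cite{Mil} and its extension by Rudenko, who also relates it to the group ring of the residue field; our version involves no denominators. Section~\ref{sec:BP} proves the remaining statements. The filtration in Theorem~\ref{C} is a pro-$p$ form of the equivariant spectral sequence of Papadima and Suciu \cite{PS}; compare also \cite[Section 7]{Pos05}.

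\section{The Steinberg ideal and its quadratic model}\label{sec:model}

Theorem~\ref{A} is trivial for finite fields, since $\dim V\le1$ and $J=0$. In Sections~\ref{sec:model}--\ref{sec:rigid} all fields are infinite and admissible. In such a field $-1$ is a $p$-th power.

We write $V(F)$, $\Lambda(F)$, $B(F)$, $J(F)$ to indicate the field $F$, and we use the same letter for an element of $F^\times$ and its class in $V(F)$. For a ring $R$ put $R^\flat=\{x\in R: x,1-x\in R^\times\}$.

Define a graded right $\Lambda(F)$-module
\[
D(F)=\bigl(J_2(F)\otimes\Lambda(F)\bigr)\big/\bigl(\st x\otimes x:\ x\in F^\flat\bigr),
\]
with $J_2(F)$ in degree $2$. Multiplication gives a map $\mu\colon D(F)\to\Lambda(F)$ with image $J(F)$. Theorem~\ref{A} says that $\mu$ is injective. Since $\st{1-x}=-\st x$, we also have $\st x\otimes(1-x)=0$ in $D(F)$.

The next identity goes back to Goncharov's work on weight four \cite{Gon}.

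\begin{lem}\label{lem:sym}
For $\xi,\xi'\in J_2(F)$ we have $\xi\otimes\xi'=\xi'\otimes\xi$ in $D_4(F)$.
\end{lem}

\begin{proof}
We may take $\xi=\st{x_1}$ and $\xi'=\st{x_2}$. If $x_1+x_2=1$, then $\xi'=-\xi$ and the claim is clear. Otherwise set
\[
x_3=\frac{1-x_2}{x_1},\qquad x_4=\frac{x_1+x_2-1}{x_1x_2},\qquad x_5=\frac{1-x_1}{x_2}.
\]
Then $1-x_i=x_{i-1}x_{i+1}$ for $i\in\ZZ/5$. It follows that $\sum_i\st{x_i}=0$, and that $\st{x_i}\otimes x_{i-1}=-\st{x_i}\otimes x_{i+1}$ in $D(F)$.

Multiply the relation $\sum_i\st{x_i}=0$ by $x_3\wedge x_5$ in $D(F)$. The terms with $i=3,4,5$ vanish. The first term equals $\st{x_1}\otimes(x_2\wedge x_3)=\st{x_1}\otimes\st{x_2}$. The second equals $-\st{x_2}\otimes(x_1\wedge x_5)=-\st{x_2}\otimes\st{x_1}$.
\end{proof}

Let $Q(F)$ be the $\FF_p$-vector space with generators $[x]$, $x\in F^\flat$, and relations
\begin{gather}
[x]+[1-x]=0,\qquad [x]+[x^{-1}]=0,\label{eq:R1}\\
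[x]-[y]+\Bigl[\frac yx\Bigr]-\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]+\Bigl[\frac{1-x}{1-y}\Bigr]=0\qquad(x\ne y).\label{eq:R2}
\end{gather}
The elements $\st x$ satisfy these relations, so there is a surjection $Q(F)\to J_2(F)$.

\begin{lem}\label{lem:sp}
For $c\in F$ there are specialization maps $D(F(t))\to D(F)$ and $Q(F(t))\to Q(F)$. They are left inverse to the natural maps, and they are given by evaluation on symbols whose entries are units at $c$.
\end{lem}

\begin{proof}
Send $f\in F(t)^\times$ to the leading coefficient of its expansion in $t-c$. The induced map $\Lambda(F(t))\to\Lambda(F)$ sends $\st f$ to $\st{f(c)}$ if $f(c)\ne0,1,\infty$, and to $0$ otherwise. This gives the map on $D$.

On $Q$, send $[f]$ to $[f(c)]$, with $[0]=[1]=[\infty]=0$. This respects \eqref{eq:R1}. Modulo \eqref{eq:R1}, the class of the cross-ratio of four points is alternating in the points, and \eqref{eq:R2} is the alternating sum of the cross-ratios attached to five distinct points of $\mathbb P^1$. If all five cross-ratios degenerate at $c$, the sum specializes to zero. Otherwise, after a projective transformation, four of the points have distinct reductions. If the fifth reduction differs from these, we obtain \eqref{eq:R2} over $F$. If not, three terms degenerate and the other two cancel.
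\end{proof}

\section{Deforming relations along the affine line}\label{sec:deform}

Fix a field $F$. We use the following consequence of the norm residue theorem.

\begin{thm}[{Kerz \cite[Theorem 7.8]{Kerz}}]\label{thm:kerz}
Let $R$ be a semi-local ring, not necessarily regular, containing an infinite field of characteristic different from $p$. Then the norm residue map $K^M_n(R)/p\to\rmH^n_{\text{\'et}}(R,\mu_p^{\otimes n})$ is an isomorphism for all $n\ge1$.
\end{thm}

Here $K^M_\bullet(R)$ is the tensor algebra of $R^\times$ modulo the elements $x\otimes(1-x)$, $x\in R^\flat$. The relation $\{x,-x\}=0$ holds for such rings \cite[Section 2]{Kerz}.

For a semi-local $F$-algebra $R$, put $\Lambda(R)=\Lambda^\bullet(R^\times/R^{\times p})$ and $B(R)=\rmH^\bullet_{\text{\'et}}(R)$. By Theorem~\ref{thm:kerz}, the map $\Lambda(R)\to B(R)$ is surjective in positive degrees. Its kernel $J(R)$ is generated by the $\st x$ with $x\in R^\flat$.

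\begin{lem}\label{lem:glue}
Let $Z_1,\dots,Z_m$ be closed subschemes of $\operatorname{Spec}R$. Let $\alpha_i\in\rmH^q_{\text{\'et}}(Z_i)$ be classes that agree on all pairwise intersections. Suppose that $q\ge2$, or that $q=1$ and all triple intersections are empty. Then the $\alpha_i$ are the restrictions of a class in $B_q(R)$.
\end{lem}

\begin{proof}
Units lift along surjections of semi-local rings. By Theorem~\ref{thm:kerz}, restriction from one closed subscheme to a smaller one is therefore surjective on cohomology in every positive degree. For $q\ge2$, the Mayer--Vietoris sequence for closed covers then shows that a class of degree $q$ on a finite union of closed subschemes is determined by its restrictions to them.

Suppose that $\alpha_1,\dots,\alpha_{m-1}$ come from a class $\alpha$ on $Z=Z_1\cup\dots\cup Z_{m-1}$. Then $\alpha$ and $\alpha_m$ agree on each $Z_i\cap Z_m$. Hence they agree on $Z\cap Z_m$; for $q=1$ this holds because the union is disjoint. By Mayer--Vietoris they glue to a class on $Z\cup Z_m$, and this class lifts to $\operatorname{Spec}R$.
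\end{proof}

Let $R_a$ be the semi-localization of $F[t_0,\dots,t_a]/(\sum t_i-1)$ at the $a+1$ vertices of the simplex. These rings form a simplicial ring $R_\bullet$. We have $R_0=F$, and $R_1\subseteq F(t)$ is the ring of functions regular at $0$ and $1$.

Put
\[
X_2(R)=\FF_p[R^\flat],\qquad X_n(R)=J_2(R)\otimes\Lambda^{n-2}(R)\quad(n\ge3).
\]
Let $Y_n(R)$ be the kernel of the natural surjection $X_n(R)\to J_n(R)$.

\begin{prop}\label{prop:deform}
Let $n\ge2$ and $z\in Y_n(F)$. If $n=2$, assume that the coefficients of $z$ have sum zero. Then $z=\tilde z(1)-\tilde z(0)$ for some $\tilde z\in Y_n(R_1)$.
\end{prop}

\begin{proof}
Take a class in $B_q(R_a)$ all of whose faces vanish. Place it on one face of $\operatorname{Spec}R_{a+1}$, place zero on the other faces, and apply Lemma~\ref{lem:glue}. This shows that
\[
\pi_aB_q(R_\bullet)=0\qquad\text{if $q\ge2$, or if $q=1$ and $a\le1$.}
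\]
By the Dold--Kan correspondence, $B_1(R_\bullet)$ is simplicially homotopy equivalent to a simplicial vector space that vanishes in degrees $0$ and $1$. Functors applied degreewise preserve simplicial homotopies, so $\pi_1\Lambda^n(R_\bullet)=0$. The exact sequence
\[
\pi_2B_n(R_\bullet)\to\pi_1J_n(R_\bullet)\to\pi_1\Lambda^n(R_\bullet)
\]
gives $\pi_1J_n(R_\bullet)=0$. Hence $\pi_0Y_n(R_\bullet)\to\pi_0X_n(R_\bullet)$ is injective.

It remains to see that $z$ vanishes in $\pi_0X_n(R_\bullet)$. For $n\ge3$, a generator $\xi\otimes(y_1\wedge\dots\wedge y_{n-2})$ is joined to zero by replacing $y_1$ with $1-t+ty_1$. For $n=2$, the generators $[x]$ and $[y]$ are joined by $[(1-t)x+ty]$.
\end{proof}

\begin{prop}\label{prop:two}
The map $Q(F)\to J_2(F)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\mathcal P(F)$ be $\ZZ[F^\flat]$ modulo \eqref{eq:R2}. Let $S(F)$ be $F^\times\otimes F^\times$ modulo the elements $a\otimes b+b\otimes a$. The map $\mathcal P(F)\to S(F)$, $[x]\mapsto x\otimes(1-x)$, has cokernel $K_2(F)$. By Suslin's theorem \cite[Theorem 5.2]{Sus}, its kernel is naturally a quotient of $K_3^{\rm ind}(F)$.

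The localization sequence gives $K_3^{\rm ind}(F(t))=K_3^{\rm ind}(F)$. Together with Milnor's computation of $K_2(F(t))$ \cite{Mil}, this yields an exact sequence
\[
0\to\overline{\mathcal P}\to\overline S\to\bigoplus_P\bigl(F[t]/(P)\bigr)^\times\to0 .
\]
Here $\overline{\mathcal P}$ and $\overline S$ are the cokernels of $\mathcal P(F)\to\mathcal P(F(t))$ and $S(F)\to S(F(t))$, and $P$ runs over the monic irreducible polynomials. The $p$-torsion of the last term is generated by the images of the $p$-torsion elements $\zeta\otimes P$ with $\zeta\in\mu_p$. Hence $\overline{\mathcal P}/p\to\overline S/p$ is injective.

Let $z\in Y_2(F)$. After subtracting a multiple of \eqref{eq:R2}, we may assume that its coefficients have sum zero. Choose $\tilde z$ as in Proposition~\ref{prop:deform}. The kernel of $S(F(t))/p\to\Lambda^2(F(t))$ is spanned by the elements $a\otimes a=a\otimes(-a)$, and for $a\ne1$ such an element is the image of $[a]+[a^{-1}]$. So, after subtracting relations \eqref{eq:R1}, the element $\tilde z$ vanishes in $S(F(t))/p$, and hence in $\overline{\mathcal P}/p$. Its class in $Q(F(t))$ therefore comes from $Q(F)$. Lemma~\ref{lem:sp} now gives $z=\tilde z(1)-\tilde z(0)=0$ in $Q(F)$.
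\end{proof}

\section{Rigidity and the proof of Theorem~\ref{A}}\label{sec:rigid}

\subsection{The filtration by primes}
Well-order the monic irreducible polynomials of $F[t]$ so that the degree is non-decreasing. If $T\subseteq F(t)^\times$ is generated by $F^\times$ and a set of these primes, put
\[
\Lambda(T)=\Lambda^\bullet(T/T^p)\subseteq\Lambda(F(t)),\qquad J_2(T)=J_2(F(t))\cap\Lambda^2(T).
\]
Let $D(T)$ be the image of $J_2(T)\otimes\Lambda(T)$ in $D(F(t))$. Specialization shows that $J_2(F^\times)=J_2(F)$, so $D(F^\times)$ is the image of $D(F)$.

Fix a prime $P$ of degree $d$, with residue field $E$. Let $U=U_P$ be generated by $F^\times$ and the primes preceding $P$, and let $U^+=U_P^+$ be generated by $U$ and $P$. The group $U$ contains all nonzero polynomials of degree less than $d$, and it is generated by polynomials of degree at most $d$.

Reduction $f\mapsto\bar f$ maps $U$ onto $E^\times$. Denote its kernel by $U^1$, and let $W$ be the image of $U^1$ in $U/U^p$. Then
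\[
\Lambda(U)/W\Lambda(U)=\Lambda(E).
\]
Define $\partial\colon\Lambda(U^+)\to\Lambda(U)$ by $\partial(\omega'+P\wedge\omega)=\omega$ for $\omega,\omega'\in\Lambda(U)$.

The \emph{height} of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. We use two kinds of elements.
\begin{itemize}
\item An element $f\in U^1$ is \emph{good} if $f=1$ or $1-f\in P\cdot U$.
\item An element $y\in U$ is \emph{short} if $1-y\in U$ and $y$ has height less than $3d/2$.
\end{itemize}
If $a,b\in U$ are polynomials with $\bar a=\bar b$ and $\deg(a-b)<2d$, then $a/b$ is good.

A dimension count shows that every $x\in E^\times$ has a lift
\begin{equation}\label{eq:thue}
\sigma(x)=a/b\in U,\qquad \deg a\le d/2,\quad \deg b<d/2,
\end{equation}
with polynomials $a$ and $b$. We fix these lifts.

\begin{lem}\label{lem:gen}
\begin{enumerate}
\item The group $U^1$ is generated by elements of height less than $3d/2$, and these are good.
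\item The map $\partial$ induces an isomorphism $J_2(U^+)/J_2(U)\cong W$.
\item The space $J_2(U)$ is spanned by the $\st y$ with $y$ short.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the elements $\sigma(x)\sigma(y)/\sigma(xy)$, and the elements $g/\sigma(\bar g)$ for polynomials $g\in U$ of degree at most $d$. All of them lie in $U^1$ and have height less than $3d/2$, so they are good. Modulo the subgroup they generate, $\sigma$ is a surjective homomorphism and a section of the reduction map. Hence that subgroup is $U^1$.

(2) The tame symbol at $P$ shows that $\partial J_2(U^+)\subseteq W$. The kernel of $\partial$ on $J_2(U^+)$ is $J_2(U)$. For good $f\ne1$ we have $\st{1-f}\in J_2(U^+)$ and $\partial\st{1-f}=f$, so surjectivity follows from (1).

(3) Apply (1) and (2) to the primes $P'$ preceding $P$. By well-ordering, $J_2(U)$ is spanned by $J_2(F)$ and elements $\st f$ such that $f,1-f\in U_{P'}^+\subseteq U$ and $f$ has height less than $\frac32\deg P'$.
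\end{proof}

Consider the right $\Lambda(U)$-module $M=D(U^+)/D(U)$. The map $\partial\mu$ induces a $\Lambda(U)$-linear map $\partial\colon M\to\Lambda(U)$ of degree $-1$. We want to show that it is injective.

For $w\in W$, let $e(w)\in M_2$ be the unique element with $\partial e(w)=w$. Put $M'=e(W)\Lambda(U)$. For $\xi\in J_2(U)$, let $\tau(\xi)\in M_3$ be the class of $\xi\otimes P$, so that $\partial\tau(\xi)=\xi$.

If $f\ne1$ is good and $1-f=Pu$, then $e(f)$ is the class of $-\st f$. The relations $\st f\otimes f=0$ and $\st f\otimes(1-f)=0$ give the following equalities in $M$:
\begin{equation}\label{eq:good}
e(f)\cdot f=0,\qquad \st f\otimes P=e(f)\cdot u\in M' .
\end{equation}
The second equality and Lemma~\ref{lem:gen} show that
\begin{equation}\label{eq:M}
M=M'+\tau(J_2(U))\Lambda(U).
\end{equation}

\subsection{The submodule $M'$}

\begin{lem}\label{lem:square}
We have $e(w)\cdot w=0$ for all $w\in W$. Consequently, $\partial$ maps $M'$ isomorphically onto $W\Lambda(U)$.
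\end{lem}

\begin{proof}
For $f,g\in U^1$ put $q(f)=e(f)\cdot f$ and $\beta(f,g)=e(f)\cdot g+e(g)\cdot f$. The pairing $\beta$ is symmetric and bimultiplicative, and
\[
q(fg^{\pm1})=q(f)+q(g)\pm\beta(f,g).
\]
By \eqref{eq:good}, $q$ vanishes on good elements, and these generate $U^1$. So for the first assertion it suffices to prove $\beta=0$.

\emph{Step 1: isotropic subgroups.}
For $z\in E^\times$, let $\mathcal L_z$ be the set of lifts $a/b$ of $z$ with polynomials $a,b\in U$ satisfying $\deg a\le d$ and $\deg b<d$. The quotient of any two elements of $\mathcal L_z$ is good. Let $H_z\subseteq U^1$ be the group generated by these quotients. For $f,f',f''\in\mathcal L_z$, the map $q$ vanishes on $f'/f$, $f''/f$ and $f'/f''$. Hence $\beta(f'/f,f''/f)=0$, and so
\begin{equation}\label{eq:iso}
\beta(H_z,H_z)=0 .
\end{equation}

\emph{Step 2: a subgroup of the radical.}
For $x\in E^\times$, let $\tilde x$ be its polynomial lift of degree less than $d$. Let $U^0$ be generated by the elements $a/\tilde{\bar a}$, where $a\in U$ is a polynomial of degree at most $d$. Given $z$ and $a$, put $b=\widetilde{\bar a/z}$. Then $a/b$ and $\tilde{\bar a}/b$ lie in $\mathcal L_z$. Thus $U^0\subseteq H_z$ for every $z$.

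Write $(x)$ for the basis elements of the group ring $\ZZ[E^\times]$, and $I$ for its augmentation ideal. Let $\pi\colon\ZZ[E^\times]\to U$ be the group homomorphism with $\pi((x))=\tilde x$. The group $U$ is generated by $U^0$ and the image of $\pi$. The kernel of $\ZZ[E^\times]\to E^\times$ is $I^2+\ZZ(1)$. Therefore $U^1=U^0\cdot\pi(I^2)$.

Since $\widetilde{xv}/\widetilde{yv}\in\mathcal L_{x/y}$ for all $x,y,v\in E^\times$, we have
\begin{equation}\label{eq:pi}
\pi\bigl(((x)-(y))I\bigr)\subseteq H_{x/y}.
\end{equation}
In particular the groups $H_z$ generate $U^1$. By \eqref{eq:iso}, $U^0$ lies in the radical of $\beta$. It remains to show that the pairing $\beta'(\gamma,\gamma')=\beta(\pi\gamma,\pi\gamma')$ on $I^2$ is zero.

\emph{Step 3: the radical of $\beta'$ is an ideal.}
Fix $\eta,\eta'\in I$. By \eqref{eq:iso} and \eqref{eq:pi}, $\beta'(\alpha\eta,\alpha\eta')=0$ when $\alpha$ is $(x)-(1)$, $(y)-(1)$, or their difference. Polarizing and extending additively gives
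\[
\beta'(\alpha\eta,\alpha'\eta')=-\beta'(\alpha'\eta,\alpha\eta')\qquad\text{for all }\alpha,\alpha'\in I .
\]
For $\rho\in\ZZ[E^\times]$, two applications of this identity give
\[
\beta'\bigl((\rho\alpha)\eta,\alpha'\eta'\bigr)=-\beta'\bigl(\alpha'\eta,\alpha(\rho\eta')\bigr)=\beta'\bigl(\alpha\eta,\alpha'(\rho\eta')\bigr).
\]
So the radical of $\beta'$ is an ideal of $\ZZ[E^\times]$.

\emph{Step 4: conclusion.}
Let $g,h$ be nonzero polynomials of degree at most $d/2$. Then $\pi$ sends $((\bar g)-(1))((\bar h)-(1))$ to $\widetilde{\bar g\bar h}/gh\in U^0$. Hence this product lies in the radical of $\beta'$. By \eqref{eq:thue} the elements $\bar g$ generate $E^\times$, so these products generate the ideal $I^2$. Thus $\beta'=0$.

For the second assertion, choose an ordered basis of $U/U^p$ that begins with a basis of $W$. By the first assertion and its polarization, $M'$ is spanned by the elements $e(w_1)\cdot v_2\wedge\dots\wedge v_r$, where $w_1<v_2<\dots<v_r$ are basis vectors and $w_1\in W$. Their images under $\partial$ form a basis of $W\Lambda(U)$.
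\end{proof}

\subsection{The quotient $M/M'$}

\begin{lem}\label{lem:lift}
There is a linear map $\bar\tau\colon J_2(E)\to M_3/M'_3$ such that $\bar\tau(\bar\xi)\equiv\tau(\xi)$ for all $\xi\in J_2(U)$.
\end{lem}

\begin{proof}
For $x\in E^\flat$ the lift $s=\sigma(x)$ is short. Put $\bar\tau[x]=\tau\st s$ modulo $M'$.

Let $y\ne s$ be another short lift of $x$. The numerator of $s-y$ is divisible by $P$ and has degree less than $d/2+3d/2=2d$. Hence $s-y\in P\cdot U$. Each of
\[
\frac ys,\qquad\frac{1-s^{-1}}{1-y^{-1}},\qquad\frac{1-s}{1-y}
\]
lies in $U$ and differs from $1$ by $s-y$ times an element of $U$. So these three elements are good. Relation \eqref{eq:R2} for the pair $(s,y)$, together with \eqref{eq:good}, gives $\tau\st y\equiv\tau\st s$ modulo $M'$. Thus $\bar\tau[x]$ can be computed from any short lift of $x$.

Now let $x\ne x'$ in $E^\flat$, and put $s=\sigma(x)$, $s'=\sigma(x')$. By \eqref{eq:thue}, the numerator of $s-s'$ is nonzero of degree less than $d$, so $s-s'\in U$. All arguments occurring in \eqref{eq:R1} and \eqref{eq:R2} for $s,s'$ have height at most $d$, and they are therefore short. Hence $\bar\tau$ respects these relations over $E$. By Proposition~\ref{prop:two}, it is a well-defined map on $J_2(E)$. The stated congruence follows from Lemma~\ref{lem:gen}(3).
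\end{proof}

\begin{prop}\label{prop:rigid}
Let $n\ge3$, and suppose that $\mu$ is injective on $D_{n-1}(E)$ for all finite extensions $E$ of $F$. Then every element of $D_n(F(t))$ in the kernel of $\mu$ comes from $D_n(F)$.
\end{prop}

\begin{proof}
Fix $P$. Let $\xi\in J_2(U)$, and let $f\ne1$ be good, with $1-f=Pu$. By Lemma~\ref{lem:sym},
\[
\xi\otimes(f\wedge P)+\xi\otimes(f\wedge u)=\st f\otimes\xi .
\]
In $M$ this reads $\tau(\xi)\cdot f=e(f)\cdot\xi\in M'$. By \eqref{eq:M}, $W$ acts trivially on $M/M'$, so $M/M'$ is a $\Lambda(E)$-module. Moreover $\tau\st y\cdot y=0$ for every short $y$.

Hence $\bar\tau$ extends to a surjection $D_{n-1}(E)\to(M/M')_n$. Its composite with the map $M/M'\to\Lambda(E)$ induced by $\partial$ is $\mu$, which is injective by assumption. So an element of $M_n$ killed by $\partial$ lies in $M'$, and it vanishes by Lemma~\ref{lem:square}. Thus $\partial$ is injective on $M_n$.

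Let $z\in D_n(F(t))$ with $\mu(z)=0$, and suppose that $z\notin D(F^\times)$. Choose the least $P$ with $z\in D(U_P^+)$. By what we have just proved, $z\in D(U_P)$. But $D(U_P)$ is the union of $D(F^\times)$ and the $D(U_{P'}^+)$ with $P'$ preceding $P$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We show by induction on $n$ that $\mu$ is injective on $D_n(F)$ for every infinite admissible field $F$. For $n=2$ this holds by definition.

Let $n\ge3$ and $z\in Y_n(F)$. Write $z=\tilde z(1)-\tilde z(0)$ as in Proposition~\ref{prop:deform}. By Proposition~\ref{prop:rigid}, the class of $\tilde z$ in $D_n(F(t))$ comes from $D_n(F)$. By Lemma~\ref{lem:sp}, its specializations at $0$ and $1$ agree. So $z=0$ in $D_n(F)$.

Thus $J$ has generators in degree $2$ and relations in degree $3$. Since $\rmH_{2,j}(\Lambda,B)\cong\rmH_{1,j}(\Lambda,J)$, the last assertion follows.
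\end{proof}

\section{The Bogomolov--Positselski property and the proofs of Theorems~\ref{B} and~\ref{C}}\label{sec:BP}

\subsection{Proof of Theorem~\ref{B}}
We first recall the low-degree analysis of \cite[Section 4]{QW}. Consider the spectral sequence $E_2^{s,t}=\rmH^s(\Gamma,\rmH^t(K_\theta))\Rightarrow B$. The inflation $\Lambda\to B$ is surjective, so $E_\infty^{s,t}=0$ for $t>0$.

The differential $\delta=d_2^{\bullet,1}\colon N\to\Lambda$ is $\Lambda$-linear and takes values in $J$. It maps $N_0$ onto $J_2$, so its image is $J$. Hence $E_3^{\bullet,0}=B=E_\infty^{\bullet,0}$. It follows that $d_3^{0,2}=0$, and therefore $d_2^{0,2}$ is injective.

For $s\le2$ we have $E_3^{s,1}=E_\infty^{s,1}=0$. So $\delta$ is injective on $N_0$ and $N_1$, and
\[
\ker d_2^{2,1}\cong E_2^{0,2}=\rmH^2(K_\theta)^\Gamma=\Br(\LL)[p]^\Gamma .
\]
The last equality uses the norm residue theorem for $\LL$.

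The isomorphism $J_2\cong N_0$ extends to a $\Lambda$-linear map $J_2\otimes\Lambda\to N$. It kills the elements $\st x\otimes x$, because $\delta$ is injective on $N_1$. By Theorem~\ref{A} it factors through a section of $\delta\colon N\to J(2)$. Thus $N\cong J(2)\oplus\ker\delta$.

The module $J(2)$ is generated in degree $0$, and $\ker\delta$ vanishes in degrees $0$ and $1$. Therefore
\[
\rmH_{0,2}(\Lambda,N)=\coker(N_1\otimes V\to N_2)\cong\ker d_2^{2,1}.
\]
Finally, a discrete $\FF_p$-module over a pro-$p$ group is zero if and only if its invariants are zero. So this cokernel vanishes if and only if $\rmH^2(K_\theta)=0$. \qed

\subsection{Proof of Theorem~\ref{C}}
Let $C$ be the module of continuous functions $\Gamma\to\FF_p$. By Shapiro's lemma, $\rmH^q(K_\theta)=\rmH^q(G,C)$. Let $C_s\subseteq C$ be the annihilator of $\mathfrak m^{s+1}$, and let $\mathcal F_s$ be the image of $\rmH^q(G,C_s)$ in $\rmH^q(G,C)$. Since $C=\bigcup_sC_s$, this filtration is exhaustive.

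The group $\Gamma$ is an extension of $\theta(G)$ by a free abelian pro-$p$ group on which $\theta(G)$ acts by scalars. As $(G,\theta)$ is torsion-free, $\Gamma$ is an inverse limit of uniform groups of the same form. For a uniform group, the graded ring of the $\mathfrak m$-adic filtration is the symmetric algebra on $\mathfrak m/\mathfrak m^2$ \cite[Theorem 7.24]{DDMS}. Dualizing and passing to the limit, we find that $C_s/C_{s-1}$ is the divided power $\Div^sV$, with trivial action.

The connecting map of $C_s/C_{s-2}$ is a map
\[
B_q\otimes\Div^sV\to B_{q+1}\otimes\Div^{s-1}V .
\]
Up to sign, it is the comultiplication $\Div^sV\to V\otimes\Div^{s-1}V$ followed by the cup product. These maps therefore form the complex obtained by tensoring $B$ with the Koszul resolution $\Lambda\otimes\Div^\bullet V$ of $\FF_p$. Its homology at $B_q\otimes\Div^sV$ is $\rmH_{s,s+q}(\Lambda,B)$.

Let $Z$ be the image of $\rmH^q(G,C_s)$ in $B_q\otimes\Div^sV$. It consists of cycles. The long exact sequence of $C_{s-1}\subseteq C_s$ gives a surjection $Z\to\mathcal F_s/\mathcal F_{s-1}$. Every boundary is the image of a class produced by the connecting map
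\[
\rmH^{q-1}(G,C_{s+1}/C_s)\to\rmH^q(G,C_s),
\]
and such a class vanishes in $\rmH^q(G,C_{s+1})$. So the boundaries lie in $Z$ and map to zero in $\mathcal F_s/\mathcal F_{s-1}$. This proves the first assertion. The second is the case $q=2$. \qed

\subsection{Proof of Corollary~\ref{D}}
(1) The groups $\rmH_{0,2}(\Lambda,B)$ and $\rmH_{1,3}(\Lambda,B)$ vanish by the norm residue theorem, and $\rmH_{2,4}(\Lambda,B)$ vanishes by Theorem~\ref{A}. By Theorem~\ref{C}, the map $\rmH^2(G,C_2)\to\rmH^2(G,C)$ is zero.

Let $A_0$ be $A$ with the trivial action. Under Shapiro's lemma, restriction to $K_\theta$ is induced by the map $A\to C\otimes A_0$ sending $a$ to the function $\gamma\mapsto\gamma a$. If $\mathfrak m^3A=0$, this map takes values in $C_2\otimes A_0$, and the claim follows.

(2) Put $T_b=\Tor_b^\Lambda(\FF_p,B)$, and consider the change-of-rings spectral sequence
\[
\Tor_a^B(T_b,\FF_p)\Rightarrow\Tor_{a+b}^\Lambda(\FF_p,\FF_p).
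\]
The module $T_1$ is concentrated in degree $2$, and by Theorem~\ref{A} the module $T_2$ is concentrated in degree $3$. So both are trivial $B$-modules. Hence $\Tor_3^B(\FF_p,\FF_p)$ has a filtration whose quotients are subquotients of $T_1\otimes V$, $T_2$ and $\Tor_3^\Lambda(\FF_p,\FF_p)$. All three are concentrated in degree $3$. \qed

\medskip
For abstract groups, no finite subset of the conditions in Theorem~\ref{C} is sufficient, even when $B$ and $J(2)$ are quadratic.

\begin{exmp}\label{ex}
Let $G$ be the right-angled Artin pro-$p$ group of a cycle with $m\ge5$ vertices, with trivial orientation. It is Kummerian. Its cohomology is the exterior face ring of the cycle \cite{Lor}, which is quadratic with Betti numbers $1,m,m$.

The complex $B\otimes\Div^\bullet V$ is graded by $\mathbb N^m$. A component of total degree less than $m$ involves only a disjoint union of paths, and for such a graph $J(2)$ is Koszul \cite[Section 1.7]{Pos14}. Hence $\rmH_{s,s+2}(\Lambda,B)=0$ for $s<m-2$. Since $B_q=0$ for $q\ge3$, it follows that $J(2)$ is quadratic.

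On the other hand, the homology of $K_\theta$ is computed by a complex of free modules of ranks $1,m,m$ over the domain $\FF_p[[\Gamma]]$. The first differential is nonzero, so the second has a nonzero kernel. Thus $K_\theta$ is not free.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{Bog} F. Bogomolov, \emph{On the structure of Galois groups of the fields of rational functions}, Proc. Sympos. Pure Math. \textbf{58}, Part 2 (1995), 83--88.

\bibitem{Bol} V. Bolbachan, \emph{On Goncharov's conjecture in next to Milnor degree}, arXiv:2404.06271.

\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{EQ} I. Efrat, C. Quadrelli, \emph{The Kummerian property and maximal pro-$p$ Galois groups}, J. Algebra \textbf{525} (2019), 284--310.

\bibitem{Feu} J. Feuerpfeil, \emph{On the Bogomolov--Positselski conjecture}, arXiv:2503.09264.

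\bibitem{Gon} A. Goncharov, \emph{Polylogarithms and motivic Galois groups}, Proc. Sympos. Pure Math. \textbf{55}, Part 2 (1994), 43--96.

\bibitem{Kerz} M. Kerz, \emph{The Gersten conjecture for Milnor $K$-theory}, Invent. Math. \textbf{175} (2009), 1--33.

\bibitem{Lor} K. Lorensen, \emph{Groups with the same cohomology as their pro-$p$ completions}, J. Pure Appl. Algebra \textbf{214} (2010), 6--14.

\bibitem{Mil} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem{PS} S. Papadima, A. Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2685--2721.

\bibitem{Pos05} L. Positselski, \emph{Koszul property and Bogomolov's conjecture}, Int. Math. Res. Not. (2005), no. 31, 1901--1936.

\bibitem{Pos14} L. Positselski, \emph{Galois cohomology of a number field is Koszul}, J. Number Theory \textbf{145} (2014), 126--152.

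\bibitem{QW} C. Quadrelli, T. Weigel, \emph{Oriented pro-$\ell$ groups with the Bogomolov--Positselski property}, Res. Number Theory \textbf{8} (2022), Paper No. 21.

\bibitem{Rud} D. Rudenko, \emph{The strong Suslin reciprocity law}, Compos. Math. \textbf{157} (2021), 649--676.

\bibitem{Sus} A. Suslin, \emph{$K_3$ of a field, and the Bloch group}, Proc. Steklov Inst. Math. \textbf{183} (1991), 217--239.

\bibitem{SV} A. Suslin, V. Voevodsky, \emph{Bloch--Kato conjecture and motivic cohomology with finite coefficients}, in: The arithmetic and geometry of algebraic cycles, Kluwer, 2000, 117--189.

\bibitem{Voe} V. Voevodsky, \emph{On motivic cohomology with $\ZZ/l$-coefficients}, Ann. of Math. (2) \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
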